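\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thmprime}{Theorem \ref{t:large}$'$}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mono}{\mathrm{mono}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
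\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{Differential Galois groups, Coxeter singularities,\\ and the principal $\Sl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kamgarpour and Sage determines the differential Galois group of a $G$-connection on a curve which has connected geometric monodromy and a singularity of slope $r/h$. Here $G$ is a simple group, $h$ is its Coxeter number, and $\gcd(r,h)=1$. We give a short proof of this theorem. The singularity provides a semisimple element which is conjugate, under the Galois group, to its multiple by a primitive $h$th root of unity. A comparison of weights then shows that the Lie algebra of the Galois group contains a principal $\Sl_2$ and the highest root space. The possible groups can then be read off from the extended Dynkin diagram.
\end{abstract}

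\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The differential Galois group of a linear differential equation records the algebraic relations among its solutions. It is a global invariant and is usually hard to compute. Sometimes, however, one singular point nearly determines it.

Fix a smooth connected projective curve $X$ over $\C$ and a finite subset $S$. A connection $\nabla$ on $X-S$ has a differential Galois group $G_\nabla$. Inside it lies the geometric monodromy group $G_\nabla^\mono$, the Zariski closure of the image of $\pi_1(X-S)$. Katz \cite{Katz87} considered connections of rank $n$ with trivial determinant, connected $G_\nabla^\mono$, and a slope of exact denominator $n$. He showed that $G_\nabla$ is then $\SL_n$ or $\Sp_n$, and that self-duality decides between the two.

Kamgarpour and Sage \cite{KS} generalised this to $G$-connections, where $G$ is any simple complex algebraic group; see \cite{XY} for a recent arithmetic use of their result. The purpose of this paper is to give a simpler proof of it.

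\subsection{Reductive subgroups of maximal degree}
Let $\fg=\Lie(G)$, and let $h$ be the Coxeter number of $G$. If $K$ is connected and reductive, write $h(K)$ for the largest Coxeter number of a simple factor of $K$, with $h(K)=1$ for a torus.

\begin{defe}[\cite{KS}]
A closed connected reductive subgroup $K$ of $G$ has \emph{maximal degree} when $h(K)=h$.
\end{defe}

\begin{thm}[\cite{KS}]\label{t:large}
Every reductive subgroup $K\subseteq G$ of maximal degree is simple. Unless $(G,K)$ has type $(B_3,G_2)$, its Lie algebra is the fixed subalgebra of a pinned automorphism of $\fg$.
\end{thm}

We reprove this, in a more precise form, in \S\ref{ss:class}.

\subsection{Main result}
Let $\nabla$ be a $G$-connection on $X-S$.

\begin{defe}[\cite{KS}]
A point $s\in S$ is a \emph{Coxeter singularity} of $\nabla$ if the slope of $\nabla$ at $s$ equals $r/h$ for a positive integer $r$ coprime to $h$.
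\end{defe}

Each $\sigma\in\Aut(G)$ transforms $\nabla$ into a $G$-connection $\sigma(\nabla)$, whose isomorphism class depends only on the class $\overline\sigma\in\Out(G)$. Set
\[
\Out(\nabla):=\{\overline\sigma\in\Out(G)\mid \sigma(\nabla)\simeq\nabla\}.
\]
In type $B_3$, we also choose a group $G'\supset G$ of type $D_4$ and write $\nabla'$ for the induced $G'$-connection.

\begin{thm}[\cite{KS}]\label{t:main}
Suppose that $\nabla$ has a Coxeter singularity and that $G_\nabla^\mono$ is connected. Then $G_\nabla$ is a simple subgroup of $G$ of maximal degree. If one of the conditions in Table~\ref{ta:main} holds, then $G_\nabla$ has the type shown there. In all other cases, $G_\nabla=G$.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
$G$ & Condition & $G_\nabla$\\ \hline
$A_{2n-1},\ n\ge2$ & $\Out(\nabla)\ne1$ & $C_n$\\ \hline
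$B_3$ & $\Out(\nabla')$ has an element of order $3$ & $G_2$\\ \hline
$D_4$ & $\Out(\nabla)$ has an element of order $3$ & $G_2$\\ \hline
$D_4$ & $\Out(\nabla)$ has order $2$ & $B_3$\\ \hline
$D_n,\ n\ge5$ & $\Out(\nabla)\ne1$ & $B_{n-1}$\\ \hline
$E_6$ & $\Out(\nabla)\ne1$ & $F_4$\\ \hline
\end{tabular}
\vspace{0.8em}
\caption{The cases in which $G_\nabla$ is a proper subgroup}
\label{ta:main}
\end{table}

\begin{rem}\label{r:isogeny}
As in \cite{KS}, the table presupposes that $\Out(G)$ is the full symmetry group of the Dynkin diagram. This holds except for $\SO_8$ and the half-spin groups. When $G$ or $G'$ is one of these, the conditions are to be read for the induced connection with adjoint structure group. Some such convention is necessary. The Frenkel--Gross connection \cite{FG} for $G_2$, viewed as an $\SO_8$-connection, satisfies the hypotheses and has Galois group $G_2$, although $\Out(\SO_8)$ has order $2$.
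\end{rem}

\subsection{Outline of the proof}
Write $K=G_\nabla$ and $\fk=\Lie(K)$. The group $K$ is connected by a theorem of Gabber. From the singularity we extract only the relation
\begin{equation}\label{eq:eigen}
\Ad_\theta x=\zeta x,
\end{equation}
where $\theta\in K$, the element $x\in\fk$ is nonzero and semisimple, and $\zeta$ is a primitive $h$th root of unity. Evaluating invariant polynomials on \eqref{eq:eigen} shows that a Levi subalgebra of $\fk$ has a simple factor with Coxeter number at least $h$. The principal $\Sl_2$ of this factor has a weight $\ge 2h-2$ on $\fg$. Only a principal $\Sl_2$ of $\fg$ has so large a weight, and it attains it only on the highest root space.

This one observation does three jobs. It shows that $K$ is simple. It shows that an automorphism fixing $\fk$ pointwise is pinned. Finally, it encodes $\fk$ by a partition of the extended Dynkin diagram in which the nodes of each part are equidistant from the affine node. Very few such partitions exist.

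\subsection{Relation to earlier work}
The proof in \cite{KS} computes the Jordan form and the local Galois group of a Coxeter singularity, using periodic gradings and Springer's theory of regular elements. It deduces reductivity from the theorem of Borel--Tits and Serre. Subgroups of maximal degree are then found type by type, by comparing dimensions and small representations, and Dynkin's results supply their conjugacy classes. A separate study of semisimple automorphisms identifies the automorphisms which fix them. None of these steps is needed here. We do keep from \cite{KS} the passage through subgroups of maximal degree, the appeal to Gabber's theorem, and Lemma~\ref{l:auto}, which we reprove.

Our tools are classical. The exponential torus and the formal monodromy already underlie \cite{Katz87}. Applying invariants to an eigenvector is an argument of Kostant \cite{Kostant} and Springer \cite{Springer}; for its consequences for slopes, see \cite{CK}. The bound \eqref{eq:Dynkin} below is due to Dynkin \cite{Dynkin}, and the inequality $h(K)\le h(G)$ for reductive subgroups is known, cf.~\cite{Serre}.

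Subgroups containing a principal $\SL_2$, and the associated partitions of the simple roots, go back to de Siebenthal \cite{dS} and Dynkin. Their classification was used to compute monodromy and Galois groups in \cite{Katz88,FG}, where a principal nilpotent comes from the monodromy at a second singular point. We neither assume such a point nor use that classification. Related maps between sets of simple roots appear in \cite{Sambarino}, and Lemma~\ref{l:blocks}(ii) resembles the folding axiom of Knop and Schalke \cite[\S4]{KnS}, which leads to nearly the same list; see also \cite{Ressayre}.

What we add is the use of the equality case of $h(K)\le h(G)$, applied before $K$ is known to be reductive, and the use of the affine node to determine the partition.

\subsection{Structure of the paper}
Section~\ref{s:group} fixes notation and recalls the principal $\Sl_2$. Section~\ref{s:large} contains the weight comparison and the proof of Theorem~\ref{t:large}. In \S\ref{s:conn}, we turn to connections and establish \eqref{eq:eigen}. Theorem~\ref{t:main} is deduced in \S\ref{s:proof}.

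\section{Group-theoretic preliminaries}\label{s:group}
This section lists the textbook facts that we need; see \cite[Chapters V, VI, VIII]{Bourbaki}. Roots and invariants are treated in \S\ref{ss:notation}, pinned automorphisms in \S\ref{ss:pinned}, and principal triples in \S\ref{ss:principal}.

\subsection{Notation}\label{ss:notation}
All groups are complex linear algebraic groups. A group is \emph{simple} if it is connected and has simple Lie algebra.

\subsubsection{}
Given a Cartan subalgebra $\ft\subset\fg$ and a base $\Delta$ of the root system, let $\widetilde\alpha$ be the highest root. It has height $h-1$, and every simple root occurs in it. Put $\alpha_0=-\widetilde\alpha$. The nodes of the extended Dynkin diagram are the elements of $\Delta\cup\{\alpha_0\}$. Distinct nodes satisfy $\alpha(\beta^\vee)\le0$, with strict inequality exactly when they are neighbours.

\subsubsection{}\label{sss:inv}
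The invariant polynomials on a simple Lie algebra $\fm$ are generated by homogeneous \emph{basic invariants}, whose degrees are positive and at most the Coxeter number $h(\fm)$. By Chevalley's restriction theorem, they do not all vanish at a nonzero semisimple element.

\subsection{Pinned automorphisms}\label{ss:pinned}
A pinning $\cP$ of $\fg$ consists of $\ft$, $\Delta$, and nonzero vectors $e_\alpha\in\fg_\alpha$ for $\alpha\in\Delta$. Let $\Aut(\fg,\cP)$ be the group of automorphisms which preserve $\ft$ and permute the $e_\alpha$. It maps isomorphically onto $\Out(\fg)$ and onto the symmetry group of the Dynkin diagram.

If $\sigma\in\Aut(\fg,\cP)$ has order $2$ and $\fg$ has type $A_{2n}$, $A_{2n-1}$, $D_n$, or $E_6$, then $\fg^\sigma$ has type $B_n$, $C_n$, $B_{n-1}$, or $F_4$, respectively (with $B_1=A_1$). If $\sigma$ has order $3$, then $\fg$ has type $D_4$ and $\fg^\sigma$ has type $G_2$. See \cite[\S8.3]{Kac}.

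\subsection{Principal triples}\label{ss:principal}
Let $(e,H,f)$ be an $\Sl_2$-triple in $\fg$, with span $\fs$. By \emph{weights} we mean eigenvalues of $\ad H$. They are integers, $\ad f$ is injective on each space of positive weight, and $\ad e$ is injective on each space of negative weight.

The triple is \emph{principal} if, for some $\ft\ni H$ and some base $\Delta$, we have $\alpha(H)=2$ for all $\alpha\in\Delta$. Every simple Lie algebra has a principal triple. For such a triple, the weight of a root is twice its height, so the extreme weights are $\pm(2h-2)$. Moreover, $H$ is the sum of the positive coroots, so
\[
H=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee,\qquad c_\alpha>0.
\]

\begin{lem}\label{l:principal}
Let $(e,H,f)$ be a principal triple in $\fg$.
\begin{enumerate}
\item[(i)] We have $e=\sum_{\alpha\in\Delta}e_\alpha$ and $f=\sum_{\alpha\in\Delta}f_\alpha$, where $e_\alpha\in\fg_\alpha$, $f_\alpha\in\fg_{-\alpha}$, and $[e_\alpha,f_\alpha]=c_\alpha\alpha^\vee$. In particular, the $e_\alpha$ define a pinning $\cP$.
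\item[(ii)] Every $\fs$-submodule $M\subseteq\fg$ is generated by $M\cap\ft$.
\item[(iii)] The centraliser of $\fs$ in $\fg$ is zero.
\item[(iv)] An automorphism of $\fg$ fixes $\fs$ pointwise if and only if it lies in $\Aut(\fg,\cP)$.
\end{enumerate}
\end{lem}

\begin{proof}
The space of weight $0$ is $\ft$, and the spaces of weight $\pm2$ are $\bigoplus_{\alpha\in\Delta}\fg_{\pm\alpha}$. Since a difference of simple roots is never a root, $H=[e,f]=\sum[e_\alpha,f_\alpha]$. This gives (i). All weights are even, so each irreducible summand of $M$ has a nonzero vector of weight $0$. This gives (ii). An element commuting with $H$ and $e$ lies in $\ft$ and is killed by every simple root, which gives (iii).

An automorphism fixing $H$ preserves $\ft$ and permutes the simple root spaces. If it also fixes $e$, it permutes the $e_\alpha$. Conversely, $\sigma\in\Aut(\fg,\cP)$ fixes $e$ and $H$. Then $\sigma(f)-f$ has weight $-2$ and is killed by $\ad e$, so it is zero.
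\end{proof}

\section{Reductive subgroups of maximal degree}\label{s:large}
In \S\ref{ss:weights}, we show by a type-independent argument that a connected subgroup satisfying \eqref{eq:eigen} is simple of maximal degree. In \S\ref{ss:class}, we classify the subgroups of maximal degree together with the automorphisms fixing them.

\subsection{Comparison of weights}\label{ss:weights}
The following proposition is the main step. It does not assume that $K$ is reductive.

\begin{prop}\label{p:key}
Let $K\subseteq G$ be a closed connected subgroup with unipotent radical $U$, and suppose that $h(K/U)\ge h$. Then $K$ is simple and $h(K)=h$. Moreover, $\fk$ has a principal triple which is principal in $\fg$, and $\fk$ contains the corresponding root spaces $\fg_{\pm\widetilde\alpha}$.
\end{prop}

\begin{proof}
Put $\fu=\Lie(U)$. Choose a simple ideal of $\fk/\fu$ with Coxeter number at least $h$. By Levi's theorem, it lifts to a subalgebra $\fm\subseteq\fk$. Let $(e,H,f)$ be a principal triple of $\fm$, with span $\fs$. Choose a Cartan subalgebra $\ft\ni H$ of $\fg$ and a base $\Delta$ such that $\alpha(H)\ge0$ for all $\alpha\in\Delta$. We claim that
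\begin{equation}\label{eq:Dynkin}
\alpha(H)\le2\qquad\text{for all }\alpha\in\Delta.
\end{equation}
Indeed, $f$ has negative weight, so it is a sum of negative root vectors. As $\alpha$ is simple, $[f,\fg_\alpha]$ lies in $\ft\oplus\bigoplus_{\beta<0}\fg_\beta$, where all weights are $\le0$. If $\alpha(H)>0$, then $[f,\fg_\alpha]$ is nonzero of weight $\alpha(H)-2$. The claim follows.

The largest weight on $\fm$ is $2h(\fm)-2$, and the largest weight on $\fg$ is $\widetilde\alpha(H)$. Since $\widetilde\alpha$ has height $h-1$, the claim gives
\[
2h-2\ \le\ 2h(\fm)-2\ \le\ \widetilde\alpha(H)\ \le\ 2h-2.
\]
Thus $h(\fm)=h$. As every simple root occurs in $\widetilde\alpha$, equality holds in \eqref{eq:Dynkin} for all $\alpha$, so the triple is principal in $\fg$. The spaces of weight $\pm(2h-2)$ in $\fg$ are therefore the lines $\fg_{\pm\widetilde\alpha}$. These weights occur in $\fm$, so both lines lie in $\fm$.

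It remains to show that $\fk=\fm$. The ideal $\fu$ is an $\fs$-module. It consists of nilpotent elements, so $\fu\cap\ft=0$, and Lemma~\ref{l:principal}(ii) gives $\fu=0$. Hence $\fk$ is reductive and $\fm$ is an ideal of it. The complementary ideal commutes with $\fs$, so it vanishes by Lemma~\ref{l:principal}(iii).
\end{proof}

\begin{cor}\label{c:eigen}
Let $K\subseteq G$ be a closed connected subgroup. Suppose that $\Ad_\theta x=\zeta x$ for some $\theta\in K$, some nonzero semisimple $x\in\fk$, and some primitive $h$th root of unity $\zeta$. Then $K$ is simple and $h(K)=h$.
\end{cor}

\begin{proof}
The image of $x$ in the reductive Lie algebra $\fk/\fu$ is nonzero and semisimple. Since $K$ is connected, $\theta$ acts trivially on the centre of $\fk/\fu$ and by an inner automorphism on each simple ideal. As $\zeta\ne1$, the image of $x$ has a nonzero component $x'$ in some simple ideal $\fm$. By \S\ref{sss:inv}, there is a basic invariant $P$ of $\fm$ with $P(x')\neq0$. Now
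\[
P(x')=P(\Ad_\theta x')=\zeta^{\deg P}P(x'),
\]
so $h$ divides $\deg P$. Thus $h(\fm)\ge\deg P\ge h$, and Proposition~\ref{p:key} applies.
\end{proof}

\subsection{The classification theorem}\label{ss:class}
For a closed subgroup $K\subseteq G$, let $\Gamma_K$ be the group of automorphisms of $\fg$ which fix $\fk$ pointwise. Here is the precise form of Theorem~\ref{t:large}.

\begin{thmprime}
Let $K\subseteq G$ be a reductive subgroup of maximal degree. Then $K$ is simple, and $\Gamma_K\subseteq\Aut(\fg,\cP)$ for some pinning $\cP$. Either $K=G$ and $\Gamma_K=1$, or $(G,K,\Gamma_K)$ appears in Table~\ref{ta:large}. Except in the last row of the table, $\fk=\fg^\sigma$ for some $\sigma\in\Aut(\fg,\cP)$.
\end{thmprime}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
$G$ & $K$ & $\Gamma_K$\\ \hline
$A_{2n-1},\ n\ge2$ & $C_n$ & $\Z/2$\\ \hline
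$D_n,\ n\ge4$ & $B_{n-1}$ & $\Z/2$\\ \hline
$E_6$ & $F_4$ & $\Z/2$\\ \hline
$D_4$ & $G_2$ & $S_3$\\ \hline
$B_3$ & $G_2$ & $1$\\ \hline
\end{tabular}
\vspace{0.8em}
\caption{Proper subgroups of maximal degree and the automorphisms fixing them}
\label{ta:large}
\end{table}

The proof occupies the rest of this subsection. By Proposition~\ref{p:key}, $K$ is simple. Fix a triple as in that proposition, use the notation of Lemma~\ref{l:principal}, and put $\ft_K=\fk\cap\ft$. This is the centraliser of $H$ in $\fk$, so it is a Cartan subalgebra of $\fk$.

\subsubsection{Blocks}
Partition $\Delta$ into \emph{blocks}, two simple roots lying in the same block when they agree on $\ft_K$. Declare $\{\alpha_0\}$ to be one further block. We obtain a partition of the nodes of the extended Dynkin diagram.

\begin{lem}\label{l:blocks}
\begin{enumerate}
\item[(i)] The space $\ft_K$ consists of all $y\in\ft$ for which $\alpha\mapsto\alpha(y)$ is constant on each block.
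\item[(ii)] Let $\alpha$ and $\alpha'$ lie in one block, and let $J$ be a different block. Then $\alpha$ has a neighbour in $J$ if and only if $\alpha'$ does.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J\subseteq\Delta$ be a block. The vectors $e_J=\sum_{\beta\in J}e_\beta$ and $f_J=\sum_{\beta\in J}f_\beta$ are components of $e$ and $f$ in the eigenspace decomposition of $\fg$ under $\ft_K$. Since $\fk$ is $\ft_K$-stable, they lie in $\fk$. Hence
\[
H_J:=[e_J,f_J]=\sum_{\beta\in J}c_\beta\beta^\vee\in\ft_K.
\]
These elements are linearly independent, so $\dim\ft_K$ is at least the number of blocks in $\Delta$. That number is the dimension of the space described in (i), which contains $\ft_K$. This proves (i).

For $J=\{\alpha_0\}$, put $H_J=\alpha_0^\vee$. This also lies in $\ft_K$, because $\fg_{\pm\alpha_0}\subseteq\fk$. Thus every $H_J$ is a combination of the coroots of $J$ with positive coefficients. A node $\alpha\notin J$ therefore has a neighbour in $J$ exactly when $\alpha(H_J)<0$. Since $\alpha(H_J)=\alpha'(H_J)$, we obtain (ii).
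\end{proof}

\subsubsection{Distance from the affine node}
Let $L_k$ be the set of nodes at distance $k$ from $\alpha_0$, and call these sets \emph{levels}.

\begin{lem}\label{l:orbits}
The blocks in $\Delta$ are the orbits of some $\sigma\in\Aut(\fg,\cP)$, unless $\fg$ has type $B_3$ and there are exactly two blocks in $\Delta$.
\end{lem}

\begin{proof}
The level $L_0=\{\alpha_0\}$ is a block, and $L_{k+1}$ consists of the nodes outside $L_0\cup\dots\cup L_k$ with a neighbour in $L_k$. By Lemma~\ref{l:blocks}(ii) and induction, each level is a union of blocks. Table~\ref{ta:levels} lists the levels with more than one node, numbered as in the plates of \cite[Chapter VI]{Bourbaki}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
$\fg$ & Neighbours of $\alpha_0$ & Levels with more than one node\\ \hline
$A_1$, $C_n$, $F_4$, $G_2$ & one end of the diagram & none\\ \hline
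$A_n,\ n\ge2$ & $1,\ n$ & $\{i,n+1-i\}$ for $1\le i\le n/2$\\ \hline
$B_3$ & $2$ & $\{1,3\}$\\ \hline
$B_n,\ n\ge4$ & $2$ & $\{1,3\}^*$\\ \hline
$D_4$ & $2$ & $\{1,3,4\}$\\ \hline
$D_n,\ n\ge5$ & $2$ & $\{1,3\}^*$, $\{n-1,n\}$\\ \hline
$E_6$ & $2$ & $\{3,5\}$, $\{1,6\}$\\ \hline
$E_7$ & $1$ & $\{2,5\}^*$\\ \hline
$E_8$ & $8$ & $\{2,3\}^*$\\ \hline
\end{tabular}
\vspace{0.8em}
\caption{Nodes equidistant from the affine node}
\label{ta:levels}
\end{table}

In each starred pair, the second node has a neighbour in the next level and the first does not. By Lemma~\ref{l:blocks}(ii), no starred pair is a block.

In types $A_n$ and $E_6$, two consecutive pairs are joined by exactly two edges, and these are disjoint. If one pair were a block and the other were split into singletons, either singleton would violate Lemma~\ref{l:blocks}(ii). So either all the pairs are blocks or none is, and we take $\sigma$ to be the involution or the identity accordingly.

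In type $D_n$, only the level $\{n-1,n\}$ remains, or $\{1,3,4\}$ if $n=4$. Every permutation of this level extends to a diagram symmetry fixing the other nodes, so $\sigma$ exists. In the remaining types, all blocks are singletons, except that $\{1,3\}$ may be a block in type $B_3$.
\end{proof}

\subsubsection{The type of $K$}
Suppose that the blocks in $\Delta$ are the orbits of $\sigma\in\Aut(\fg,\cP)$. Then $\ft_K=\ft^\sigma$ by Lemma~\ref{l:blocks}(i). Both $\fk$ and $\fg^\sigma$ are subalgebras containing $\fs$, and they have the same intersection with $\ft$. By Lemma~\ref{l:principal}(ii),
\[
\fk=\fg^\sigma.
\]
If $\sigma=1$, then $K=G$. Otherwise, the type of $K$ is given by \S\ref{ss:pinned}. The case $B_n\subset A_{2n}$ is excluded, since the Coxeter numbers are $2n$ and $2n+1$. This leaves the first four rows of Table~\ref{ta:large}.

In the exceptional case of Lemma~\ref{l:orbits}, $K$ is simple of rank $2$ with Coxeter number $6$. It therefore has type $G_2$.

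\subsubsection{The group $\Gamma_K$}
An element of $\Gamma_K$ fixes $\fs$ pointwise, so it lies in $\Aut(\fg,\cP)$ by Lemma~\ref{l:principal}(iv). By parts (ii) and (iv) of that lemma, an element of $\Aut(\fg,\cP)$ fixes $\fk$ pointwise exactly when it fixes $\ft_K$ pointwise. By Lemma~\ref{l:blocks}(i), this means that it maps each block to itself. Thus $\Gamma_K$ is the group of diagram symmetries preserving every block. This gives the last column of Table~\ref{ta:large} and completes the proof. \qed

\section{Connections}\label{s:conn}
We recall the global theory in \S\ref{ss:global} and the formal theory in \S\ref{ss:formal}. In \S\ref{ss:eigen}, we derive \eqref{eq:eigen}. Throughout, $\nabla$ is a $G$-connection on $X-S$ and $K=G_\nabla$. We fix a faithful representation $G\subseteq\GL(V)$. The associated vector bundle with connection has the same Galois group and geometric monodromy group as $\nabla$.

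\subsection{Connections on curves}\label{ss:global}
Isomorphism classes of $G$-connections correspond to $G$-conjugacy classes of homomorphisms $\rho_\nabla\colon\pi_1^{\mathrm{diff}}(X-S)\to G$, where $\pi_1^{\mathrm{diff}}$ is the Tannakian fundamental group of \cite{Katz87}. The image of $\rho_\nabla$ is $K$, and $\sigma(\nabla)$ corresponds to $\sigma\circ\rho_\nabla$.

\begin{thm}[Gabber, {\cite[1.2.5]{Katz87}}]\label{t:Gabber}
If $G_\nabla^\mono$ is connected, then so is $G_\nabla$.
\end{thm}

The reason is that $K/K^\circ$ is the group of a connected finite \'etale Galois cover of $X-S$, so the topological fundamental group maps onto it.

\begin{lem}[cf.~{\cite[\S4.2]{KS}}]\label{l:auto}
Suppose that $K$ is connected, and let $\sigma\in\Aut(G)$. Then $\sigma(\nabla)\simeq\nabla$ if and only if $\overline\sigma$ lies in the image of $\Gamma_K\to\Out(\fg)$.
\end{lem}

\begin{proof}
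The homomorphisms $\sigma\circ\rho_\nabla$ and $\rho_\nabla$ are conjugate exactly when some $g\in G$ satisfies $g\sigma(k)g^{-1}=k$ for all $k\in K$. As $K$ is connected, this says that $\Ad_g\circ\, d\sigma\in\Gamma_K$.
\end{proof}

\subsection{Formal connections}\label{ss:formal}
Let $t$ be a local coordinate at $s\in S$. Consider the additive group
\[
\cQ=\bigcup_{b\ge1}t^{-1/b}\,\C[t^{-1/b}]
\]
and its $\C$-linear automorphism $\gamma$ given by $\gamma(t^a)=e^{2\pi i a}t^a$.

\subsubsection{}\label{sss:formal}
Restricting the vector bundle attached to $V$ to the formal punctured disk at $s$ gives a differential module over $\C(\!(t)\!)$. Restriction is a tensor functor, so the space of formal solutions can be identified with $V$ in such a way that the local Galois group is a subgroup of $K$; see \cite[\S2]{Katz87}. The formal classification of differential modules \cite[\S\S3.1--3.2]{vdPS} provides a decomposition $V=\bigoplus_{q\in\cQ}V_q$ for which the local Galois group contains the following operators:
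\begin{enumerate}
\item[(a)] the \emph{formal monodromy} $\theta$, which satisfies $\theta V_q=V_{\gamma(q)}$;
\item[(b)] for each homomorphism $\chi\colon\cQ\to\C^\times$, the operator acting on every $V_q$ by the scalar $\chi(q)$.
\end{enumerate}
The operators in (b) form the \emph{exponential torus}. The $q$ with $V_q\ne0$ are the \emph{exponential factors} at $s$.

\subsubsection{Slope}\label{sss:slope}
The connection has slope $\lambda>0$ at $s$ if, after a ramified gauge transformation, it takes the form
\[
d+\big(At^{-\lambda}+\text{higher powers of }t\big)\frac{dt}{t}
\]
with $A\in\fg$ not nilpotent. Equivalently, $\lambda$ is the largest degree in $t^{-1}$ of an exponential factor: up to sign, the coefficients of $t^{-\lambda}$ in the exponential factors are the eigenvalues of $A$ on $V$. See \cite{BV} and \cite[\S2]{CK}.

\subsection{Coxeter singularities}\label{ss:eigen}
The next lemma is the only place where the slope is used.

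\begin{lem}\label{l:local}
Suppose that $\nabla$ has slope $\lambda>0$ at $s$, and put $\zeta=e^{2\pi i\lambda}$. Then $\Ad_\theta x=\zeta x$ for some $\theta\in K$ and some nonzero semisimple $x\in\fk$.
\end{lem}

\begin{proof}
For $q\in\cQ$, let $c(q)$ be the coefficient of $t^{-\lambda}$ in $q$. Let $x$ be the semisimple endomorphism of $V$ which acts on $V_q$ by $c(q)$. It is nonzero by \S\ref{sss:slope}. For each $z\in\C$, the map $q\mapsto e^{zc(q)}$ is a homomorphism, so $\exp(zx)\in K$ by \S\ref{sss:formal}(b). Hence $x\in\fk$.

Let $\theta\in K$ be the formal monodromy. We have $c(\gamma(q))=\zeta^{-1}c(q)$. For $v\in V_q$, it follows from \S\ref{sss:formal}(a) that
\[
x\theta v=\zeta^{-1}c(q)\,\theta v=\zeta^{-1}\theta xv.
\]
Thus $\theta x\theta^{-1}=\zeta x$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}
We now assume the hypotheses of Theorem~\ref{t:main} and continue to write $K=G_\nabla$.

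\subsection{$K$ is simple of maximal degree}
By Theorem~\ref{t:Gabber}, $K$ is connected. Since $\gcd(r,h)=1$, the root of unity $e^{2\pi i r/h}$ has order $h$. Lemma~\ref{l:local} and Corollary~\ref{c:eigen} now show that $K$ is simple and that $h(K)=h$.

\subsection{Types other than $B_3$}
Passing to the adjoint group does not change $\fk$. With the convention of Remark~\ref{r:isogeny}, we may therefore assume that $\Out(G)=\Out(\fg)$. By Theorem~\ref{t:large}$'$, the group $\Gamma_K$ preserves a pinning, so it injects into $\Out(\fg)$. Lemma~\ref{l:auto} then gives
\begin{equation}\label{eq:out}
\Out(\nabla)\simeq\Gamma_K.
\end{equation}
If $G$ is not of type $B_3$, Table~\ref{ta:large} shows that $K=G$ exactly when this group is trivial. If it has order $2$, then $(G,K)$ has type $(A_{2n-1},C_n)$, $(D_n,B_{n-1})$, or $(E_6,F_4)$. The only other possibility is $S_3$, and then $(G,K)$ has type $(D_4,G_2)$. This is what Table~\ref{ta:main} asserts.

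\subsection{Type $B_3$}
By Theorem~\ref{t:large}$'$, either $K=G$ or $K$ has type $G_2$. The Galois group of $\nabla'$ is again $K$. It has maximal degree in $G'$, because $h(K)=6=h(G')$. Hence \eqref{eq:out} and Table~\ref{ta:large} apply to $K\subset G'$. They show that $K$ has type $G_2$ if and only if $\Out(\nabla')$ contains an element of order $3$. Theorem~\ref{t:main} is proved. \qed

\end{document}
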